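\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\ord}{ord}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title{Twists of large order and ranks over cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the analytic and the Mordell--Weil rank of a fixed elliptic curve $E/\Qq$ over the cyclotomic field of prime conductor $q$ are $O(q^{0.6972})$. This goes beyond the exponent $7/10$.
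\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $E/\Qq$ be an elliptic curve of conductor $N$. Rohrlich \cite{Ro} proved that, for a fixed prime $p\nmid N$, the twisted central value $L(E,\chi,1)$ vanishes for only finitely many Dirichlet characters $\chi$ of $p$-power conductor. His starting point is that vanishing passes from $\chi$ to its Galois conjugates \cite[Theorem 1]{Sh}, so that it suffices to show that an average over the Galois orbit is non-zero.

In Rohrlich's situation the size of the orbit is comparable to the conductor. The problem becomes harder when the orbit is thin. Such orbits must be confronted if one wants to bound the rank of $E$ over the cyclotomic field $K_q=\Qq(e^{2\pi i/q})$ as $q\to\infty$ through the primes. Chinta \cite{Ch} showed that $L(E,\chi,1)\neq0$ if $\chi$ has large prime conductor $q$ and order at least $q^{7/8+\eps}$, and deduced
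$$\ord_{s=1}L(E/K_q,s)\ll_{E,\eps}q^{7/8+\eps}.$$
Dasgupta and Khan \cite{DK} lowered the exponent to $45/52$. The best exponent known to us is $7/10$, obtained in the recent preprint \cite{PS}. For related recent work on twists and cyclotomic towers see \cite{CN}.

As we explain in Section \ref{sec12}, $7/10$ is the point at which the power-saving estimates for the two halves of the approximate functional equation cease to overlap. In this paper we prove non-vanishing in a range where a gap between them remains. Put
$$\kappa_0=\frac{7e^2-3}{10e^2-4}=0.6971\ldots,\qquad \kappa_1=\frac{3e^2-1}{4e^2-1}=0.7412\ldots.$$

\begin{theorem}\label{main1}
Let $\eps>0$, and let $q$ be a prime that is sufficiently large in terms of $E$ and $\eps$. Then $L(E,\chi,1)\neq0$ for every character $\chi$ modulo $q$ of order at least $q^{\kappa_0+\eps}$.
\end{theorem}

The same argument applies to composite conductors, where the corresponding threshold is $3/4$.

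\begin{theorem}\label{main2}
Let $\eps>0$, and let $q$ be an integer coprime to $N$ that is sufficiently large in terms of $E$ and $\eps$. Then $L(E,\chi,1)\neq0$ for every primitive character $\chi$ modulo $q$ of order at least $q^{\kappa_1+\eps}$.
\end{theorem}

\begin{cor}\label{maincor}
Let $r(q)=\ord_{s=1}L(E/K_q,s)+\rank E(K_q)$. For primes $q$ we have
$$r(q)\ll_{E,\eps}q^{\kappa_0+\eps}.$$
For all $q$ coprime to $N$ we have
$$r(q)\ll_{E,\eps}q^{\kappa_1+\eps}\frac{\varphi(q)}{\mathrm{ex}(q)},$$
where $\mathrm{ex}(q)$ is the exponent of the group $(\Zz/q\Zz)^\times$.
\end{cor}

The last fraction is $q^{o(1)}$ on a set of integers of density one \cite{EPS}.

\begin{remark}
These results fall well short of the expected truth. The heuristics in \cite{MR} suggest that $r(q)\ll q^{\eps}$ for primes $q$. This remains open, and so does the exponent $1/2$. Our argument needs the order of $\chi$ to exceed $q^{2/3}$ in any case.
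\end{remark}

\subsection{Principle of the argument}\label{sec12}

The following discussion is informal. Suppose that $\chi$ has order $q^{1-\theta}$ with $\theta<1/3$, and that the central value vanishes on its Galois orbit. We write the central value as a Dirichlet polynomial of length $X$ plus the root number $w(\chi)$ times a dual polynomial of length $q^2/X$. As in \cite{Ch}, we multiply by a mollifier and average over the orbit.

The first polynomial can be evaluated for $X<q^{2-2\theta}$. The dual one is negligible if its length is below $q^\nu$, where
\begin{equation}\label{nu}
\nu=\begin{cases}3/2-3\theta&\text{in the setting of Theorem \ref{main1}},\\ 1-2\theta&\text{in the setting of Theorem \ref{main2}}.\end{cases}
\end{equation}
These two facts suffice when $2\theta<\nu$, and they give the exponents $7/10$ and $3/4$. Beyond that point, the dual terms between $q^\nu$ and $q^{2\theta}$ are left over, and for these we use nothing about the root number except $|w(\chi)|=1$. We must therefore make their mollified $L^2$-norm smaller than the main term. The two have the same order of magnitude, so the constants decide.

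A longer mollifier damps the remaining terms more efficiently, but it also creates more of them. We let the cut-off $X$ depend on the term of the mollifier, and we write the dual sum in terms of reduced fractions $b/a$. For $b=q^\beta$, the variable $\log a/\log q$ then runs over a window of length $\ell+2\beta$, where $\ell=2\theta-\nu$. A suitably normalized mollifier with profile $\omega$ produces the main term $\int\omega(\beta)\,d\beta$ and the squared norm $\int\omega(\beta)^2(\ell+2\beta)\,d\beta$. We can compute this norm for $\beta$ up to $\delta=(1-3\theta)/2$. With $\omega(\beta)=(\ell+2\beta)^{-1}$ both integrals equal
\begin{equation}\label{J}
J=\int_0^\delta\frac{d\beta}{\ell+2\beta}=\frac12\log\frac{1-\theta-\nu}{2\theta-\nu}.
\end{equation}
Vanishing thus forces $J\leq\sqrt J$. Since $J\to\infty$ as $\ell\to0$, this is impossible in a range of $\theta$ beyond the threshold.

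\begin{remark}
We claim no novelty for the thresholds $7/10$ and $3/4$, or for the type of estimates in Sections \ref{sec2} and \ref{sec3}. Counting small fractions in a subgroup by multiplying them together is an idea from \cite{BKS}, and the change of variables in Section \ref{sec4} is that of Selberg's sieve. That a narrow window of a multiplicative sum should be unexpectedly small is suggested by Harper's work \cite{Ha}, although we do not use his results.
\end{remark}

\section{Small fractions in multiplicative subgroups}\label{sec2}

Throughout we fix $1/4<\theta\leq0.31$ and let $q\to\infty$ with $(q,N)=1$. Implied constants may depend on $E$ and $\theta$, and terms $o(1)$ may depend on all fixed parameters. Variables of summation in Dirichlet polynomials are positive and coprime to $q$. We write $\LL=\log q$, we denote the divisor function by $\tau$, and we put $\hgt(u/v)=uv$ for a reduced fraction $u/v$.

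Let $\chi_0$ be a primitive character modulo $q$ of order $d\geq q^{1-\theta}$, and let $\OO$ be its Galois orbit, that is, the set of generators of $\langle\chi_0\rangle$. We write $\Ee$ for the average over $\chi\in\OO$, and $\|F\|=(\Ee|F|^2)^{1/2}$. For $m\mid d$ let
$$X_m=\langle\chi_0^m\rangle,\qquad U_m=\{u\in(\Zz/q\Zz)^\times:\chi_0(u)^m=1\}.$$
Then $U_m$ is the annihilator of $X_m$, and $|U_m|\leq mq^\theta$. By M\"obius inversion,
\begin{equation}\label{moebius}
\Ee F=\frac{d}{\varphi(d)}\sum_{m\mid d}\frac{\mu(m)}{m}\cdot\frac1{|X_m|}\sum_{\chi\in X_m}F(\chi).
\end{equation}
Put $\Delta(r)=\Ee\chi(r)$. If the root of unity $\chi_0(r)$ has order $m$, then
\begin{equation}\label{Delta}
r\in U_m,\qquad \Delta(r)=\mu(m)/\varphi(m).
\end{equation}

The group $U_1$ may contain many very small primes, so these need separate treatment. Let $y=\LL^A$, where $A\geq1000$ is an absolute constant chosen below. We call a fraction \emph{smooth} if all prime factors of its height are at most $y$, and \emph{rough} if they all exceed $y$. Every fraction is uniquely the product of a smooth and a rough one.

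We say that $P(\chi)=\sum_{r\in\Qq_{>0}}c(r)\chi(r)$ is a \emph{polynomial of length $Z$} if $c$ is supported on $\hgt(r)\leq Z$ and $|c(r)|\leq q^{o(1)}\hgt(r)^{-1/2}$. We call it \emph{rough} if, in addition, $c$ is supported on rough fractions and
$$c(r)\ll\LL^8\tau(\hgt(r))^5\hgt(r)^{-1/2}.$$

\begin{prop}\label{orth}
Fix $\eps>0$, and let $P$ be a polynomial of length $q^{1-\theta-\eps}$.

{\rm (a)} If $P$ is rough, then $\|P\|^2=\sum_r|c(r)|^2+o(1)$.

{\rm (b)} If $\sum_r|c(r)|^2\ll q^{-\eps}$, then $\|P\|=o(1)$.
\end{prop}

This rests on the following counting lemma.

\begin{lemma}\label{count}
Fix $\eps,B>0$. There is $\sigma=\sigma(\eps)>0$ such that, uniformly for $m\mid d$,
\begin{equation}\label{large}
\sum_{\substack{r\in U_m\\ q^\eps\leq\hgt(r)\leq q^{2-2\theta-\eps}}}\frac1{\hgt(r)^{1/2}}\ll_\eps mq^{-\sigma},\qquad
\sum_{q^\eps\leq\hgt(r)\leq q^{2-2\theta-\eps}}\frac{|\Delta(r)|}{\hgt(r)^{1/2}}\ll_\eps q^{-\sigma}.
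\end{equation}
Moreover,
\begin{equation}\label{rough}
\sum_{\substack{r\ \mathrm{rough}\\ 1<\hgt(r)\leq q^{2-2\theta-\eps}}}\frac{|\Delta(r)|\,\tau(\hgt(r))^B}{\hgt(r)^{1/2}}\ll_{\eps,B}y^{-1/200}.
\end{equation}
\end{lemma}

\textbf{Proof.} A rectangle of area $O(Z)$ centred at the origin contains $O(1+Z/q)$ primitive vectors of a lattice of covolume $q$. Indeed, either all lattice points in it are collinear, or their number is $O(Z/q)$. We apply this to the lattices $\{(u,v):u\equiv hv\pmod q\}$ with $h\in U_m$, and cover the region $u,v\geq1$, $uv\leq Z$ by $O(\log 2Z)$ such rectangles. For $Z\leq q^2$ this gives
\begin{equation}\label{lattice}
\#\{r\in U_m:\hgt(r)\leq Z\}\ll\LL mq^\theta(1+Z/q).
\end{equation}

Now let $2\leq Z\leq q^{4/3}$, and choose an integer $j\geq1$ with $q^{2/3}\leq Z^j\leq q^{4/3}$. Then
$$q^\theta(1+Z^j/q)\leq2Z^{j/2}q^{\theta-1/3}\leq2Z^{j(1/2-1/60)}.$$
Let $\mathcal S$ be a set of fractions in $U_m$ of height at most $Z$, each involving at most $w$ distinct primes. Divide the primes at random into two classes. For some division, at least $2^{-w}|\mathcal S|$ elements of $\mathcal S$ have their numerator composed of primes of the first class and their denominator composed of primes of the second. No cancellation occurs in a product of $j$ such elements, and each of them is determined by its height. A given product $x$ therefore arises at most $\tau_j(\hgt(x))$ times. If $T$ is the maximum of this quantity over the products that occur, then \eqref{lattice} with $Z^j$ in place of $Z$ yields
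\begin{equation}\label{product}
|\mathcal S|\ll2^w(\LL mT)^{1/j}Z^{1/2-1/60}.
\end{equation}

If $Z\geq q^\eps$, then $j\ll_\eps1$, and the right hand side is at most $mq^{o(1)}Z^{1/2-1/60}$ by the divisor bound. If $q^{4/3}\leq Z\leq q^{2-2\theta-\eps}$, then \eqref{lattice} is $\ll\LL mZ^{1/2}q^{-\eps/2}$. A dyadic decomposition gives the first bound in \eqref{large}. The second follows from \eqref{Delta} after decreasing $\sigma$, because $\sum_{m\mid d}m/\varphi(m)=q^{o(1)}$.

For \eqref{rough} it remains to treat the heights between $y$ and $q^{1/2000}$. Let $Z$ lie in this range, so that $1000\leq j\leq\LL/2$, and let $\mathcal S$ consist of rough fractions. Their heights have at most $w=\log Z/\log y$ prime factors, counted with multiplicity. Hence $T\leq j^{jw}$ and
$$2^wT^{1/j}\leq\LL^w=Z^{1/A}.$$
For $m\leq Z$ we obtain $|\mathcal S|\ll Z^{1/2-1/60+3/1000}$ from \eqref{product}. We sum this against the weights $1/\varphi(m)$ in \eqref{Delta}. There are $O(Z\log Z)$ fractions of height at most $Z$ altogether, so those for which $\chi_0(r)$ has order greater than $Z$ contribute $O(\log^2Z)$. Thus
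$$\sum_{r\ \mathrm{rough},\ \hgt(r)\leq Z}|\Delta(r)|\ll Z^{0.49}.$$
Since $\tau(\hgt(r))\leq2^w=Z^{o(1)}$, another dyadic decomposition proves \eqref{rough}. \qed

\medskip

We turn to the \textbf{proof of Proposition \ref{orth}}. We have
\begin{equation}\label{expand}
\|P\|^2=\sum_r\Delta(r)C(r),\qquad C(r)=\sum_xc(xr)\overline{c(x)},
\end{equation}
and $C$ is supported on $\hgt(r)\leq q^{2-2\theta-2\eps}$. There is an absolute constant $B$ such that
\begin{equation}\label{auto}
\sum_{\hgt(x),\,\hgt(xr)\leq q}\frac{\tau(\hgt(x))^5\tau(\hgt(xr))^5}{(\hgt(x)\hgt(xr))^{1/2}}\ll\frac{\LL^B\tau(\hgt(r))^B}{\hgt(r)^{1/2}}.
\end{equation}
To see this, majorize the sum by an Euler product over $p\leq q$. If $r$ has valuation $n$ at $p$, the local factor is
$$\sum_{i\in\Zz}(|i|+1)^5(|i+n|+1)^5p^{-(|i|+|i+n|)/2}.$$
It is $1+O(1/p)$ for $n=0$, and $O((|n|+1)^{11}p^{-|n|/2})$ in general.

We now fix $A=1000(B+20)$. In case (a), the terms $r\neq1$ in \eqref{expand} contribute $O(\LL^{B+16}y^{-1/200})=o(1)$ by \eqref{auto} and \eqref{rough}. In case (b), the terms with $\hgt(r)\geq q^{\eps/2}$ contribute $o(1)$ by \eqref{auto} and \eqref{large}. There are at most $q^{\eps/2+o(1)}$ other terms, and for each of them $C(r)\ll q^{-\eps}$ by Cauchy--Schwarz. \qed

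\section{Averages of root numbers}\label{sec3}

Let $G(\chi)=\sum_{x\bmod q}\chi(x)e^{2\pi ix/q}$. For primitive $\chi$, the root number of $L(E,\chi,s)$ is
$$w(\chi)=w_E\,\chi(N)G(\chi)^2/q,$$
where $w_E=\pm1$ is the root number of $E$. Recall the definition \eqref{nu} of $\nu$.

\begin{prop}\label{root}
Fix $\eps>0$. If $P$ is a polynomial of length $q^{\nu-\eps}$, then $\Ee\,w(\chi)P(\chi)=o(1)$.
\end{prop}

\textbf{Proof.} For every character modulo $q$, primitive or not, we have $G(\chi)^2=\sum_{u\bmod q}\chi(u)S(u,1;q)$, where $S$ is the Kloosterman sum. Therefore
$$\mathcal K_m(r):=\frac1{|X_m|}\sum_{\chi\in X_m}\chi(Nr)\frac{G(\chi)^2}q=\frac1q\sum_{u\in U_m}S(u\overline{Nr},1;q).$$
By \eqref{moebius} it is enough to show that
\begin{equation}\label{goal}
\sum_r|c(r)\mathcal K_m(r)|\leq mq^{-\eps/4+o(1)}.
\end{equation}
Put $Z=q^{\nu-\eps}$, and note that $\sum_r|c(r)|\leq Z^{1/2}q^{o(1)}$. Weil's bound gives $|\mathcal K_m(r)|\leq mq^{\theta-1/2+o(1)}$, which proves \eqref{goal} for $\nu=1-2\theta$.

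Suppose now that $q$ is prime and $\nu=3/2-3\theta$. We use the bound
$$\sum_{x\in(\Zz/q\Zz)^\times}\prod_{i=1}^4\frac{S(u_ix,1;q)}{\sqrt q}\ll\sqrt q,$$
which holds for non-zero residues $u_1,\dots,u_4$ unless they are equal in pairs \cite[Proposition 3.2]{FGKM}. In the excluded case the sum is $O(q)$. The function $\mathcal K_m$ is real and constant on the cosets $\mathcal C$ of $U_m$. Since $\theta>1/4$, it follows that
$$\sum_{\mathcal C}\mathcal K_m(\mathcal C)^4\ll\frac{q|U_m|^2+q^{1/2}|U_m|^4}{q^2|U_m|}\ll m^3q^{-\nu}.$$
Let $R(\mathcal C)=\sum_{r\in\mathcal C}|c(r)|$. As $\nu<1-\theta$, we obtain from \eqref{auto} and \eqref{large} that
$$\sum_{\mathcal C}R(\mathcal C)^2\leq q^{o(1)}\sum_{r\in U_m,\ \hgt(r)\leq Z^2}\hgt(r)^{-1/2}\leq mq^{o(1)};$$
here the heights below an arbitrarily small power of $q$ are estimated trivially. By H\"older's inequality, the left hand side of \eqref{goal} is at most
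$$\Big(\sum_{\mathcal C}R(\mathcal C)\Big)^{1/2}\Big(\sum_{\mathcal C}R(\mathcal C)^2\Big)^{1/4}\Big(\sum_{\mathcal C}\mathcal K_m(\mathcal C)^4\Big)^{1/4}\leq m(Zq^{-\nu})^{1/4}q^{o(1)},$$
as required. \qed

\section{Construction of a mollifier}\label{sec4}

Write $L(E,s)=\sum_n\lambda(n)n^{1/2-s}$, so that $\lambda$ is real and $|\lambda(n)|\leq\tau(n)$. From now on we assume that $\ell=2\theta-\nu$ is positive. We put $\delta=(1-3\theta)/2$ and define $J$ by \eqref{J}. For a small fixed $\eta>0$ let $M=q^{\delta-10\eta}$, and let $\RR$ be the set of pairs $(a,b)$ of coprime rough integers with
\begin{equation}\label{window}
b\leq M,\qquad q^{\nu-\eta}b^{-1}<a\leq q^{2\theta+4\eta}b.
\end{equation}
On $\RR$ we have $ab\leq q^{1-\theta-16\eta}$.

\begin{prop}\label{moll}
There are a number $\Lambda=\Lambda(q)\geq1$ and real numbers $x_m\ll\LL^4\tau(m)m^{-1/2}$, supported on rough integers $m\leq M$, with the following property. If
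\begin{equation}\label{cab}
c(a,b)=\sum_v\frac{x_{bv}\lambda(av)}{\sqrt{av}},
\end{equation}
then
$$x_1=\Lambda\big(J+O(\eta)+o(1)\big),\qquad \sum_{(a,b)\in\RR}c(a,b)^2\leq\Lambda^2\big(J+O(\eta)+o(1)\big).$$
\end{prop}

The bound on $x_m$ implies at once that
\begin{equation}\label{cbound}
c(a,b)\ll\LL^8\tau(a)\tau(b)(ab)^{-1/2}.
\end{equation}
The normalization $\Lambda$ comes from the following lemma.

\begin{lemma}\label{RS}
Let $\Lambda=\sum_{n\ \mathrm{rough}}\lambda(n)^2n^{-1-1/\LL}$. Consider the measure on $[0,\infty)$ that gives mass $\lambda(n)^2/(\Lambda n)$ to the point $\log n/\LL$ for each rough $n$ coprime to $q$. As $q\to\infty$, it converges vaguely to Lebesgue measure.
\end{lemma}

\textbf{Proof.} Let $D(z)=\prod_pD_p(z)$ be the series $\sum\lambda(n)^2n^{-z}$, taken over all positive integers. By Rankin--Selberg theory it has a simple pole at $z=1$. For real $z\geq1$ we have $D_p'(z)/D_p(z)\ll(\log p)/p$, and the sum of $(\log p)/p$ over the primes with $p\leq y$ or $p\mid q$ is $O(\log\LL)$. For fixed $s>0$, the Laplace transform of our measure is therefore
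$$\frac1\Lambda\sum_{n\ \mathrm{rough}}\frac{\lambda(n)^2}{n^{1+s/\LL}}=(1+o(1))\frac{D(1+s/\LL)}{D(1+1/\LL)}\longrightarrow\frac1s.$$
The continuity theorem for Laplace transforms completes the proof. \qed

\medskip

We come to the \textbf{proof of Proposition \ref{moll}}. Let $\omega(\beta)=(\ell+2\beta)^{-1}$. Define
$$z_b=\frac{\mu(b)\lambda(b)}{\sqrt b}\,\omega\Big(\frac{\log b}{\LL}\Big)$$
for rough $b\leq M$, put $z_b=0$ otherwise, and set
$$x_m=\sum_v\frac{\mu(v)\lambda(v)}{\sqrt v}z_{mv}.$$
The support and the size of $x_m$ are as stated. Since $z$ is supported on squarefree integers, M\"obius inversion gives
\begin{equation}\label{inv}
\sum_v\frac{\lambda(v)}{\sqrt v}x_{bv}=z_b.
\end{equation}
The rough integers $v\leq q$ that are not squarefree contribute $O(\LL^4/y)$ to $\sum\lambda(v)^2/v$. Hence Lemma \ref{RS} shows that
$$x_1=\sum_{\substack{v\leq M\\ v\ \mathrm{rough}}}\frac{\mu(v)^2\lambda(v)^2}v\,\omega\Big(\frac{\log v}\LL\Big)=\Lambda\Big(\int_0^{\delta-10\eta}\omega(\beta)\,d\beta+o(1)\Big),$$
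which is the first assertion.

Rough integers are coprime to $N$ when $q$ is large, so we may insert the Hecke relation
$$\lambda(av)=\sum_{j\mid(a,v)}\mu(j)\lambda(a/j)\lambda(v/j)$$
into \eqref{cab}. A divisor $j>1$ of $a$ exceeds $y$, and so \eqref{inv} gives
$$c(a,b)=\frac1{\sqrt a}\sum_{j\mid a}\frac{\mu(j)\lambda(a/j)}{\sqrt j}z_{bj}=\frac{\lambda(a)}{\sqrt a}z_b+O\Big(\frac{\tau(a)^3\tau(b)}{y\sqrt{ab}}\Big).$$
The squares of the error terms add up to $O(\LL^{68}y^{-2})=o(1)$. In the sum of the squares of the main terms we drop the conditions that $b$ be squarefree and coprime to $a$. Applying Lemma \ref{RS} in both variables to the trapezoid defined by \eqref{window}, we find
$$\sum_{(a,b)\in\RR}\frac{\lambda(a)^2}az_b^2\leq\Lambda^2\Big(\int_0^{\delta-10\eta}\omega(\beta)^2(\ell+2\beta+5\eta)\,d\beta+o(1)\Big).$$
The integral is $J+O(\eta)$, and the second assertion follows by the triangle inequality. \qed

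\section{Application of the functional equation}\label{sec5}

We keep the notation of the previous sections. Our aim is the following statement.

\begin{prop}\label{key}
If $L(E,\chi,1)=0$ for all $\chi\in\OO$, along a sequence of orbits with $q\to\infty$, then $J\leq1$.
\end{prop}

The proof occupies the next three subsections. We choose first $\eta$ and then $0<\eps<\eta/4$, and we put $K=q^\eps$. The letters $k$ and $s$ denote smooth integers. Let $\mu_E$ be the Dirichlet inverse of $\lambda$; it satisfies $|\mu_E(k)|\leq\tau(k)$.

\subsection{The main term}

For every $X>0$ the functional equation of $L(E,\chi,\cdot)$ gives
$$L(E,\chi,1)=\sum_n\frac{\lambda(n)\chi(n)}{\sqrt n}e^{-2\pi n/X}+w(\chi)\sum_n\frac{\lambda(n)\overline\chi(n)}{\sqrt n}e^{-2\pi nX/(Nq^2)}.$$
We take $X=q^\xi/(km)$, multiply by $\mu_E(k)k^{-1/2}x_m\chi(km)$, and sum over $k\leq K$ and over $m$. We then integrate against a fixed smooth probability density $\phi(\xi)$ supported in $[2-2\theta-2\eta,\,2-2\theta-\eta]$. For $\chi\in\OO$ the result is
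\begin{equation}\label{identity}
\mathcal A(\chi)+w(\chi)\mathcal B(\chi)=0,
\end{equation}
where
\begin{align*}
\mathcal A(\chi)&=\sum_{k\leq K}\sum_{m,n}\frac{\mu_E(k)x_m\lambda(n)}{\sqrt{kn}}\chi(kmn)V(kmn),\\
\mathcal B(\chi)&=\sum_{k\leq K}\sum_{m,n}\frac{\mu_E(k)x_m\lambda(n)}{\sqrt{kn}}\chi\Big(\frac{km}n\Big)W\Big(\frac1\LL\log\frac n{km}\Big),
\end{align*}
with the weights
$$V(r)=\int\phi(\xi)e^{-2\pi rq^{-\xi}}d\xi,\qquad W(\alpha)=\int\phi(\xi-\alpha)e^{-2\pi q^{\xi-2}/N}d\xi.$$

The coefficient of $\chi(r)V(r)$ in $\mathcal A$ is $O(\LL^4\tau(r)^5r^{-1/2})$, and it equals $x_1$ for $r=1$. If $r_0$ is the smooth part of $r$, this coefficient contains the factor
$$\sum_{k\mid r_0,\ k\leq K}\mu_E(k)\lambda(r_0/k),$$
which vanishes for $1<r_0\leq K$. Every $r>1$ that occurs is therefore rough or larger than $K$. Furthermore $V(1)=1+O(1/q)$, and the terms with $r>q^{2-2\theta-\eta/2}$ are negligible. Lemma \ref{count} gives
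\begin{equation}\label{mainterm}
\Ee\mathcal A=x_1+o(1).
\end{equation}

\subsection{Trimming the dual sum}

We have $0\leq W\leq1$, and each derivative of $W$ is bounded in terms of $\eta$ and its order, uniformly in $q$. In addition,
\begin{equation}\label{decay}
W(\alpha)\leq\exp(-2\pi q^{\alpha-2\theta-2\eta}/N).
\end{equation}
Write $n=sav$ and $m=bv$, where $s$ is the smooth part of $n$ and $(a,b)=1$. By \eqref{cab},
$$\mathcal B(\chi)=\sum_{k\leq K}\sum_s\frac{\mu_E(k)\lambda(s)}{\sqrt{ks}}\sum_{\substack{a,b\ \mathrm{rough}\\ (a,b)=1,\ b\leq M}}c(a,b)\chi\Big(\frac{kb}{sa}\Big)W\Big(\frac1\LL\log\frac{sa}{kb}\Big).$$
By \eqref{decay} we may discard the terms with $sa>kbq^{2\theta+3\eta}$. The others satisfy
$$ksab\leq K^2M^2q^{2\theta+3\eta}\leq q^{1-\theta-\eta}.$$
By \eqref{cbound}, any collection of them forms a polynomial of length $q^{1-\theta-\eta}$; the sum over the common factor of $k$ and $s$ costs only a power of $\LL$.

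Next we discard the terms with $s>K$. Let $\gamma=1/(4A)$, and for a smooth fraction $x$ put
$$\Phi(x)=\sum_{k/s=x}\tau(k)\tau(s)k^{-1/2}s^{-1/2+\gamma}.$$
Since $y^{2\gamma}=\LL^{1/2}$, we have
\begin{equation}\label{rankin}
\sum_x\Phi(x)^2\leq\prod_{p\leq y}\big(1+O(p^{-1+2\gamma})\big)=q^{o(1)}.
\end{equation}
The terms with $s>K$ contribute at most $K^{-\gamma}\Phi(x)|c(a,b)|$ to the coefficient of $\chi(xb/a)$. The squares of these numbers add up to at most $K^{-2\gamma}q^{o(1)}$. By Proposition \ref{orth}(b), this part of $\mathcal B$ has norm $o(1)$.

Now $k,s\leq K$. Restoring some terms that are negligible by \eqref{decay}, we may take the range of $a$ to be exactly $a\leq q^{2\theta+4\eta}b$. The terms with $ab\leq q^{\nu-\eta}$ form a polynomial of length $q^{\nu-\eta/2}$, and Proposition \ref{root} disposes of them. We conclude that
\begin{equation}\label{trim}
\Ee\,w\mathcal B=\Ee\,w\mathcal B^*+o(1),
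\end{equation}
where $\mathcal B^*$ is the part of $\mathcal B$ with $k,s\leq K$ and $(a,b)\in\RR$.

\subsection{The remaining window}

In $\mathcal B^*$ the argument of $W$ lies in $[0,1]$. Multiplying $W$ by a fixed smooth cut-off and applying Fourier inversion, we can write
$$W(\alpha)=\int_{-\infty}^\infty\psi(t)e^{-it\alpha}dt\quad(0\leq\alpha\leq1),\qquad \psi(t)\ll_\eta(1+|t|)^{-3}.$$
Then $\mathcal B^*=\int\psi(t)u_tY_t\,dt$, where
$$Y_t(\chi)=\sum_{(a,b)\in\RR}c(a,b)\chi(b/a)(b/a)^{it/\LL}$$
and $u_t=P_t\overline{S_t}$ with
$$P_t(\chi)=\sum_{k\leq K}\frac{\mu_E(k)\chi(k)}{k^{1/2-it/\LL}},\qquad S_t(\chi)=\sum_{s\leq K}\frac{\lambda(s)\chi(s)}{s^{1/2-it/\LL}}.$$
We do not know how $\chi(p)$ is distributed on $\OO$ for $p\leq y$. The next lemma shows that these primes only contribute a slowly varying phase.

\begin{lemma}\label{phase}
Uniformly for real $t$ we have $\|u_t\|=1+o(1)$ and $\|u_t-u_0\|\ll\eps|t|$.
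\end{lemma}

\textbf{Proof.} We have $|u_t|=|P_tS_t|$. The polynomial $P_tS_t-1$ is supported on smooth integers $K<r\leq K^2$, and its coefficients are bounded by $\tau(r)^3r^{-1/2}$, whatever the value of $t$. As in \eqref{rankin}, the squares of their absolute values add up to at most $K^{-2\gamma}q^{o(1)}$. Proposition \ref{orth}(b) gives $\|P_tS_t-1\|=o(1)$, which proves the first claim.

For a function $F$ on $\OO$ with $\|F\|=1$, the map $t\mapsto\Ee\,u_tF$ is a trigonometric polynomial with frequencies in $[-\eps,\eps]$, and it is bounded by $1+o(1)$ on the real line. By Bernstein's inequality its derivative is bounded by $\eps(1+o(1))$. Taking the supremum over $F$ gives the second claim. \qed

\medskip

By \eqref{cbound}, the functions $Y_t$ and
$$Y:=\int\psi(t)Y_t\,dt=\sum_{(a,b)\in\RR}c(a,b)W\Big(\frac1\LL\log\frac ab\Big)\chi(b/a)$$
are rough polynomials of length $q^{1-\theta-\eta}$. Since $0\leq W\leq1$, Propositions \ref{orth}(a) and \ref{moll} show that
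$$\|Y_t\|^2,\ \|Y\|^2\leq\Lambda^2\big(J+O(\eta)+o(1)\big),$$
uniformly in $t$. Using $|w(\chi)|=1$, Cauchy--Schwarz and Lemma \ref{phase}, we obtain
\begin{align*}
|\Ee\,w\mathcal B^*|&\leq\|u_0\|\,\|Y\|+\int|\psi(t)|\,\|u_t-u_0\|\,\|Y_t\|\,dt\\
&\leq\Lambda\big(\sqrt J+O(\eta)+O_\eta(\eps)+o(1)\big).
\end{align*}
On the other hand, \eqref{identity}, \eqref{mainterm}, \eqref{trim} and Proposition \ref{moll} give
$$-\Ee\,w\mathcal B^*=\Lambda\big(J+O(\eta)+o(1)\big).$$
We divide by $\Lambda$ and let $q\to\infty$, then $\eps\to0$, and finally $\eta\to0$. It follows that $J\leq\sqrt J$, which proves Proposition \ref{key}. \qed

\subsection{Proof of the main results}

By \eqref{nu} and \eqref{J}, we have $\ell>0$ and $J>1$ in the prime case if
$$\frac3{10}<\theta<\frac{3e^2-1}{10e^2-4}=1-\kappa_0,$$
and in the general case if
$$\frac14<\theta<\frac{e^2}{4e^2-1}=1-\kappa_1.$$
Both intervals lie in $(1/4,0.31]$. Suppose that Theorem \ref{main1} or Theorem \ref{main2} fails for some $\eps>0$ and infinitely many $q$. Choose $\theta$ in the relevant interval, within $\eps$ of its right endpoint. The offending characters have order at least $q^{1-\theta}$, and by \cite[Theorem 1]{Sh} the central value vanishes on their entire Galois orbits. This contradicts Proposition \ref{key}, and both theorems follow.

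It remains to prove Corollary \ref{maincor}. Let $\kappa=\kappa_0$ if $q$ is prime, and $\kappa=\kappa_1$ otherwise. We identify each character modulo $q$ with the primitive character inducing it. Then $r(q)$ is the sum over $\chi$ of the order of vanishing of $L(E,\chi,s)$ at $s=1$ and the multiplicity of $\chi$ in $E(K_q)\otimes\mathbb C$. If $q$ is large and $\chi$ has order at least $q^{\kappa+\eps}$, its conductor is also large, so $L(E,\chi,1)\neq0$. By Kato's theorem \cite[Corollary 14.3]{Ka}, this non-vanishing implies that the multiplicity is zero too.

For each divisor $d$ of $\mathrm{ex}(q)$, at most $d\varphi(q)/\mathrm{ex}(q)$ characters have order $d$. Hence $O(q^{\kappa+2\eps}\varphi(q)/\mathrm{ex}(q))$ characters remain. For each of them, the order of vanishing is $O(\log q)$ by \cite[Proposition 5.7]{IK}.

To bound the multiplicity, let $F$ be the cyclic field of degree $d$ attached to $\chi$, and let $F'=F(E[2])$. This field has degree at most $6d$ and root discriminant $O_E(q)$, so by Minkowski's bound its class number is $\exp(O(d\log q))$. A $2$-descent over $F'$ gives $\rank E(F)\ll d\log q$. The $\varphi(d)$ conjugates of $\chi$ occur in $E(F)\otimes\mathbb C$ with equal multiplicity, which is therefore $O(q^\eps)$. This completes the proof. \qed

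\begin{thebibliography}{FGKM}

\bibitem[BKS]{BKS} J. Bourgain, S. V. Konyagin and I. E. Shparlinski, \emph{Product sets of rationals, multiplicative translates of subgroups in residue rings, and fixed points of the discrete logarithm}, Int. Math. Res. Not. (2008), rnn090.

\bibitem[Ch]{Ch} G. Chinta, \emph{Analytic ranks of elliptic curves over cyclotomic fields}, J. Reine Angew. Math. \textbf{544} (2002), 13--24.

\bibitem[CN]{CN} \emph{Central nonvanishing of Dirichlet twists and stabilization in cyclotomic towers}, preprint, arXiv:2612.41574.

\bibitem[DK]{DK} A. Dasgupta and R. Khan, \emph{Upper bounds for analytic ranks of elliptic curves over cyclotomic fields}, arXiv:2502.19566.

\bibitem[EPS]{EPS} P. Erd\H{o}s, C. Pomerance and E. Schmutz, \emph{Carmichael's lambda function}, Acta Arith. \textbf{58} (1991), 363--385.

\bibitem[FGKM]{FGKM} \'E. Fouvry, S. Ganguly, E. Kowalski and Ph. Michel, \emph{Gaussian distribution for the divisor function and Hecke eigenvalues in arithmetic progressions}, Comment. Math. Helv. \textbf{89} (2014), 979--1014.

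\bibitem[Ha]{Ha} A. J. Harper, \emph{The typical size of character and zeta sums is $o(\sqrt x)$}, arXiv:2301.04390.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[Ka]{Ka} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[MR]{MR} B. Mazur and K. Rubin, \emph{Arithmetic conjectures suggested by the statistical behavior of modular symbols}, Exp. Math. \textbf{32} (2023), 657--672.

\bibitem[PS]{PS} \emph{Power-saving bounds for analytic and Mordell--Weil ranks of elliptic curves over cyclotomic fields}, preprint, arXiv:2612.16888.

\bibitem[Ro]{Ro} D. E. Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984), 409--423.

\bibitem[Sh]{Sh} G. Shimura, \emph{On the periods of modular forms}, Math. Ann. \textbf{229} (1977), 211--221.

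\end{thebibliography}
\end{document}
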